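\documentclass[11pt,reqno]{amsart}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Problem}[Theorem]{Problem}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\HH}{\ddot{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}

\title{Small primes force product formulas for dilated Hankel determinants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Product formulas for determinants are usually discovered by noticing that the
values have only small prime factors. We prove that, for wide classes of
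determinants with a free parameter, this property implies a product formula.
The result applies to the classical, dilated and $r$-step Hankel determinants
of $g(x)h(x)^s$, where $g$ and $h$ are arbitrary rational power series subject
to a non-degeneracy condition. Taking the shift as the parameter, we then
determine, for every step $r$, all hypergeometric terms whose determinants
$\det(a_{k+ri+j})$ have only small prime factors. They are the Beta family, a
transposed Beta family, and one exceptional rational function. For these classes
this answers two questions of Han. The main tool is a rationality theorem for
sequences of integer Laurent polynomials whose moments are polynomial in the
index.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

Let $\mathbf a=(a_0,a_1,\dots)$ be a sequence of rational numbers. For $r\ge1$
and $k\ge0$, its \emph{$r$-step Hankel determinant} with shift $k$ is
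\begin{equation}\label{eq:H}
H^{(k)}_{n,r}(\mathbf a)=\det\bigl(a_{k+ri+j}\bigr)_{0\le i,j\le n-1}.
\end{equation}
The case $r=1$ is classical. Han \cite{Han} introduced the \emph{dilated} Hankel
determinant $\HH_n=H^{(0)}_{n,2}$ and evaluated it as a product for many
families of sequences. His paper ends by asking for a criterion for the
existence of such a product, and by asking whether any family other than the
Beta family $a_m=\rho^m(\alpha)_m/(\beta)_m$ has one when $r\ge3$.

Formulas of this kind are found by computing the first values, factoring them,
and observing that no large prime occurs. It is a working principle of
determinant calculus that such an observation signals a product formula
\cite{Kra99,Kra05,Kup}, and Han's first question treats the two properties as
equivalent. A product formula visibly gives small primes. The converse has not,
to our knowledge, been proved for any substantial class of determinants. We
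prove it here for determinants that depend on a parameter, and we use it to
obtain a complete classification.

For a nonzero rational number $x$, let $P(x)$ be the largest prime dividing its
numerator or denominator, with $P(\pm1)=1$.

\begin{Definition}\label{def:round}
An array $D_n(s)$ is \emph{round} if there is a constant $C$ such that, for all
integers $n\ge1$ and $s\ge Cn$, the value $D_n(s)$ is a nonzero rational number
with $P(D_n(s))\le Cs$.
\end{Definition}

\begin{Definition}\label{def:block}
A \emph{block} is a product
\begin{equation}\label{eq:block}
B_n(s)=\prod_{\substack{j_1,\dots,j_d\ge0\\ j_1+\dots+j_d=n-e}}
(s+\theta_1j_1+\dots+\theta_dj_d+b),
\end{equation}
with fixed integers $d,e\ge0$ and fixed rational $\theta_1,\dots,\theta_d,b$.
A sequence of nonzero functions $D_n\in\QQ(s)$, with leading coefficients $c_n$,
has a \emph{product formula} if there are finitely many blocks $B^{(i)}$ and
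signs such that $D_n=c_n\prod_i(B_n^{(i)})^{\pm1}$ for all $n\ge1$.
\end{Definition}

Examples of blocks are $s+\theta n+b$, $(s)_n$, $s^{\binom n2}$ and
$\prod_{i<n}(s+1)_i$.

\medskip
\noindent\emph{Results.}
The first result is a general criterion. Its hypotheses concern only the poles
and the expansion at $s=\infty$.

\begin{Theorem}\label{thm:main}
Let $D_1,D_2,\dots$ be nonzero elements of $\QQ(s)$ with leading coefficients
$c_n$. Assume the following.
\begin{enumerate}
\item[\rm(H1)] $P(c_n)=O(n)$.
\item[\rm(H2)] For some fixed $M$, the poles of $D_n$ lie in $\frac1M\ZZ$. They
have size $O(n)$, and their number with multiplicity is $n^{O(1)}$.
\item[\rm(H3)] At $s=\infty$ we have
$D_n(s)=c_n\,s^{p_0(n)}\exp\sum_{j\ge1}p_j(n)s^{-j}$, where each $p_j$ is a
polynomial.
\end{enumerate}
Then the following are equivalent:
\begin{enumerate}
\item[\rm(a)] the array $D_n(s)$ is round;
\item[\rm(b)] for some fixed $M$, the zeros of $D_n$ lie in $\frac1M\ZZ$ and have
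size $O(n)$;
\item[\rm(c)] the sequence $D_n$ has a product formula.
\end{enumerate}
\end{Theorem}

Section~\ref{sec:gauss} verifies these hypotheses for a large class of
determinants, which includes many with binomial entries. For Hankel determinants
we obtain the following.

\begin{Theorem}\label{thm:power}
Let $g,h\in\QQ[[x]]$ satisfy $g(0)=h(0)=1$. Write
$\log h=\psi_1x+\psi_2x^2/2+\cdots$ and assume $\psi_1\psi_2\ne0$. Define
$a_m(s)$ by $g(x)h(x)^s=\sum_m a_m(s)x^m/m!$. For every $r\ge1$, the determinant
$D_n(s)=\det(a_{ri+j}(s))_{0\le i,j\le n-1}$ is a polynomial of degree
$r\binom n2$ with leading coefficient
$$
c_n=\bigl(r\psi_1^{r-1}\psi_2\bigr)^{\binom n2}\prod_{i=0}^{n-1}i!\,.
$$
The array $D_n(s)$ is round if and only if $D_n$ has a product formula.
\end{Theorem}

No differential equation or continued fraction is assumed for $g$ and $h$. The
Gaussian family of \cite{Han}, the Springer family and its derivative all fall
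under this theorem.

When the parameter is the shift $k$, we can list all round cases. Write
$\NN=\{0,1,2,\dots\}$ and
\begin{equation}\label{eq:w}
w(k)=\frac{2k+r+1}{k(k+1)(k+r)(k+r+1)}\,.
\end{equation}

\begin{Theorem}\label{thm:class}
Let $r\ge1$, and let $R\in\QQ(k)$ have no zero or pole in $\NN$. Let $\mathbf a$
be a sequence of nonzero rational numbers with $a_{k+r}=R(k)\,a_k$. The array
$H^{(k)}_{n,r}(\mathbf a)$, with parameter $k$, is round if and only if $R$ is a
constant multiple of one of the following functions, where $\alpha,\beta\in\QQ$:
\begin{enumerate}
\item[\rm(I)] $(k+\alpha)_r$, \ $1/(k+\beta)_r$, \ or \
$(k+\alpha)_r/(k+\beta)_r$ with $\alpha-\beta\notin\NN$;
\item[\rm(II)] $k+\alpha$, \ $1/(k+\beta)$, \ or \
$(k+\alpha)/(k+\beta)$ with $\alpha-\beta\notin r\NN$;
\item[\rm(III)] $w(k+\alpha+r)/w(k+\alpha)$.
\end{enumerate}
In each case the determinants are explicit products
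\textup{(}Proposition~\textup{\ref{prop:eval}}\textup{)}.
\end{Theorem}

Every hypergeometric term, that is, every sequence with $a_{m+1}/a_m\in\QQ(m)$,
satisfies a relation $a_{k+r}=R(k)a_k$. By the Beta family we mean the terms
whose ratio has numerator and denominator of degree at most one.

\begin{Corollary}\label{cor:hyp}
Let $\mathbf a$ be a hypergeometric term with nonzero rational values, and
suppose that $H^{(k)}_{n,r}(\mathbf a)$ is round. Then $\mathbf a$ belongs to the
Beta family, or $r\ge2$ and $a_m$ is a constant multiple of
$$
\frac{\rho^m}{(m+\alpha)(m+\alpha+r)\cdots(m+\alpha+br)}\quad(b\ge1)
\qquad\text{or}\qquad \rho^m\,w(m+\alpha),
$$
with $\rho,\alpha\in\QQ$. Conversely, both exceptional kinds are round.
\end{Corollary}

Han observed experimentally that term ratios of degree at least two produce
large primes \cite[\S4.3]{Han}. Corollary~\ref{cor:hyp} proves this for the table
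of all shifts, with exactly two kinds of exception. The exceptions show that, for
every $r\ge2$, there are closed forms outside the Beta family. For instance,
\begin{equation}\label{eq:wdet}
\det\bigl(w(k+ri+j)\bigr)_{0\le i,j\le n-1}
=\frac{r^{\binom n2}\,(n+1)\,\bigl(k+\tfrac{r+1}2\,n\bigr)\prod_{i=1}^n(i!)^2}
{\prod_{i,j=0}^{n}(k+ri+j)}\,.
\end{equation}
Some hypothesis on the shifts is needed in a classification like this one. The
numbers $\frac1{2m+1}\binom{3m}m$ are outside the Beta family, yet their
classical Hankel determinants are products for $k=0$ and $k=1$ \cite{GX}.

\medskip
\noindent\emph{Earlier work.}
The literature runs in the other direction, from a given sequence to an
evaluation. See \cite{Kra99,Kra05}, and \cite{CS,HY} for recent work on shifted
determinants. The word ``round'' is Kuperberg's \cite{Kup}. The arithmetic
converses known to us, such as B\'ezivin's theorem \cite{Bez} on linear
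recurrences with polynomial coefficients, allow only a fixed finite set of
primes. Here the set of primes grows with the indices.

Type (I) is the Beta family of \cite{Han}. Type (II) comes from the same identity
with rows and columns exchanged, and it underlies the Jacobi biorthogonal
ensemble \cite{Bor}. We have not seen \eqref{eq:wdet} stated, but it follows
quickly from Cauchy's determinant. The content of Theorem~\ref{thm:class} is that
the list is complete. For $r=1$, factorised solutions of the underlying
recurrence were constructed from an ansatz in \cite{SZ}. We assume no
factorisation.

\medskip
\noindent\emph{Methods.}
Roundness forces the zeros of $D_n$ onto a lattice, by a theorem of Nagell. We
record them in an integer Laurent polynomial $\nu_n(T)$, whose moments are
polynomial in $n$ by (H3). The Hankel determinants of the sequence $(\nu_n)$ then
vanish to a high order at $T=1$ while having small coefficients, so they vanish
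identically. Hence $(\nu_n)$ satisfies a linear recurrence, and solving it gives
the product formula. This use of Hankel determinants follows P\'olya's method for
rationality \cite{Pol}. The estimate at roots of unity is of the kind used by
Bombieri and Vaaler \cite{BV}. Condition (H3) is a weak form of the topological
expansion of matrix integrals \cite{BIZ}. For Theorem~\ref{thm:class} we combine
the product formula with the Desnanot--Jacobi identity.

\medskip
\noindent\emph{Organisation.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:zeros}
and~\ref{sec:rational} prove Theorem~\ref{thm:main}, and Section~\ref{sec:gauss}
proves Theorem~\ref{thm:power}. Section~\ref{sec:eval} evaluates the three
families, and Section~\ref{sec:class} shows that there are no others.
Section~\ref{sec:concl} describes what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $(x)_m=\Gamma(x+m)/\Gamma(x)$ for $m\in\ZZ$. For a rational function
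$f$, $\deg f$ is the degree of the numerator minus that of the denominator. The
larger of these two degrees is called the \emph{degree of $f$ as a map}. We call
$f$ \emph{monic} if its leading coefficient is $1$. The norm $\|\nu\|$ of a
Laurent polynomial is the sum of the absolute values of its coefficients. The
operators $E$ and $\Delta=E-1$ are the shift and the difference in $n$.

\subsection{Divisors}
Let $f(s)=c\prod_x(s+x)^{m(x)}$, with $x\in\frac1M\ZZ$. Its \emph{divisor} and
its \emph{moments} are
$$
\widehat f=\sum_x m(x)\,T^x\in\ZZ[T^{\pm1/M}],\qquad \mu_j=\sum_x m(x)\,x^j .
$$
The function $f(s+b)$ has divisor $T^b\widehat f$. We also have
\begin{equation}\label{eq:moments}
\widehat f(e^z)=\sum_{j\ge0}\mu_j\frac{z^j}{j!},\qquad
f(s)=c\,s^{\mu_0}\exp\sum_{j\ge1}\frac{(-1)^{j-1}\mu_j}{j\,s^j}\,.
\end{equation}
The block \eqref{eq:block} satisfies
\begin{equation}\label{eq:blockgf}
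\sum_{n\ge0}\widehat{B_n}\,Z^n=\frac{Z^eT^b}{\prod_{i=1}^d(1-ZT^{\theta_i})}\,.
\end{equation}

\subsection{Condensation}
Let $\tau_n(i,j)$ be the contiguous $n\times n$ minor of a matrix with upper left
corner $(i,j)$, and let $\tau_0=1$. The Desnanot--Jacobi identity \cite{Kra99}
states that, for $n\ge1$,
\begin{equation}\label{eq:DJ}
\tau_{n+1}(i,j)\,\tau_{n-1}(i+1,j+1)
=\tau_n(i,j)\,\tau_n(i+1,j+1)-\tau_n(i+1,j)\,\tau_n(i,j+1).
\end{equation}

\subsection{Classical theorems}
Besides the prime number theorem for arithmetic progressions, we use four facts.
\begin{itemize}
\item \emph{Nagell} \cite{Nag}. If $g\in\ZZ[s]$ is irreducible of degree at
least $2$, then $P\bigl(\prod_{1\le s\le x}g(s)\bigr)/x\to\infty$ as $x\to\infty$.
\item \emph{Kronecker's criterion} \cite[Ch.~I]{Sal}. If a sequence $(\nu_n)$ in
a field has $\det(\nu_{i+j})_{0\le i,j<m}=0$ for all large $m$, then it satisfies
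a linear recurrence with constant coefficients in that field.
\item \emph{Kronecker's theorem.} A nonzero algebraic integer whose conjugates
all lie in the closed unit disc is a root of unity.
\item \emph{Riemann--Hurwitz.} A rational map of degree $d\ge1$ takes the values
$0,1,\infty$ at no fewer than $d+2$ distinct points of the projective line.
\end{itemize}

\section{Small primes confine the zeros}\label{sec:zeros}

\begin{Lemma}\label{lem:single}
Let $f\in\QQ(s)$ be nonzero, and suppose that $P(f(s))\le Cs$ for all large
integers $s$. Then every zero and every pole of $f$ is a rational number with
denominator at most $C$.
\end{Lemma}

\begin{proof}
Write $f=A/B$ with $A,B\in\ZZ[s]$ coprime in $\QQ[s]$, and let $g$ be a primitive
irreducible factor of $A$ or $B$. Some nonzero integer $\rho$ is a
$\ZZ[s]$-linear combination of $A$ and $B$. A prime that divides $g(s)$ but not
$\rho$ therefore survives in the reduced fraction $f(s)$. So $P(g(s))\le Cs$ for
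large $s$, and $g$ is linear by Nagell's theorem. Write $g=bs+c$ with $b>0$. Since
$g(s)$ is prime infinitely often, $b\le C$.
\end{proof}

\begin{Proposition}\label{prop:confine}
Under \textup{(H1)} and \textup{(H2)}, condition \textup{(a)} of
Theorem~\textup{\ref{thm:main}} implies condition \textup{(b)}.
\end{Proposition}

\begin{proof}
Let $C\ge1$ be the constant of Definition~\ref{def:round}. By
Lemma~\ref{lem:single} we may enlarge $M$ so that all zeros and poles of all the
$D_n$ lie in $\frac1M\ZZ$. Choose $C_0$ so that $C_0n$ bounds both $P(c_n)$ and
the size of the poles of $D_n$. Put $\eps=1/(8CM)$.

Suppose that $-x$ is a zero of $D_n$ with $|x|\ge Kn$, where $K$ is large in terms
of $C$, $C_0$ and $M$. Write $x=c/b$ in lowest terms, so that $b\mid M$. The prime
number theorem for progressions modulo $b$ gives an integer
$s\in[\eps|x|,2\eps|x|]$ for which $p=|bs+c|$ is prime. For large $K$ we have
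$$
s\ge Cn,\qquad p\ge|x|/2>Cs,\qquad p>M(s+C_0n).
$$
Consider $D_n(s)=c_n\prod_y(s+y)^{m(y)}$, which is finite and nonzero. By the last
inequality, $c_n$ and the factors with $m(y)<0$ are $p$-adic units. The other
factors are $p$-integral, and $s+x$ is divisible by $p$. Thus
$P(D_n(s))\ge p>Cs$, a contradiction.
\end{proof}

\section{A rationality theorem for Laurent polynomials}\label{sec:rational}

\begin{Theorem}\label{thm:rational}
Let $\nu_n=\sum_x m(n,x)T^x\in\ZZ[T^{\pm1}]$ for $n\ge0$. Suppose that the
exponents of $\nu_n$ are $O(n+1)$, and that $\|\nu_n\|$ grows at most
polynomially. Suppose also that each moment $\sum_xm(n,x)x^j$, $j\ge0$, is a
polynomial function of $n$. Then there are integers $\theta_1,\dots,\theta_d$
such that
$$
(E-T^{\theta_1})\cdots(E-T^{\theta_d})\,\nu_n=0\qquad(n\ge0).
$$
\end{Theorem}

\begin{proof}
Fix an integer $C$ such that the exponents of $\nu_n$ have size at most $C(n+1)$
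and $\|\nu_n\|\le C(n+1)^C$.

\emph{Step 1: vanishing at $T=1$.}
The $j$-th moment is $O(n^{j+C})$, so it has degree at most $j+C$. The moments of
$\Delta^m\nu_n$ of order less than $m-C$ therefore vanish, and
\begin{equation}\label{eq:vanish}
(T-1)^{m-C}\ \text{ divides }\ \Delta^m\nu_n\qquad(m\ge C,\ n\ge0).
\end{equation}
Unitriangular row and column operations give
$$
h_m:=\det(\nu_{i+j})_{0\le i,j<m}=\det(\Delta^{i+j}\nu_0)_{0\le i,j<m}.
$$
The second expression shows that $h_m$ vanishes at $T=1$ to order at least
$m(m-1)-Cm$. This is at least $m^2/2$ for large $m$. The first expression shows
that $T^{Cm^2}h_m$ is a polynomial $h$ of degree at most $D=2Cm^2$, and that
$\|h\|\le e^{O(m\log m)}$.

\emph{Step 2: $h_m=0$ for large $m$.}
Suppose $h\ne0$. For a prime $p\le\log^2m$, let $\zeta$ be a primitive $p$-th root
of unity and let $i_p$ be the order of $h$ at $\zeta$. We claim that
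\begin{equation}\label{eq:ip}
(p-1)\,i_p\log D\ge\tfrac18m^2\log p .
\end{equation}
This is clear if $i_p\ge m^2/4$. Otherwise put $g=h^{(i_p)}/i_p!\in\ZZ[T]$. Then
$g$ vanishes at $T=1$ to order at least $m^2/4$, and
$\|g\|\le D^{i_p}\|h\|$. The field norm of $g(\zeta)$ is a nonzero integer, and
that of $1-\zeta$ is $p$. Hence
$$
\tfrac14m^2\log p\le(p-1)\bigl(i_p\log D+\log\|h\|\bigr).
$$
Since $(p-1)\log\|h\|=O(m\log^3m)$, we obtain \eqref{eq:ip}.

Now $\sum_p(p-1)i_p\le D$. Summing \eqref{eq:ip} over $p\le\log^2m$ gives
$D\log D\gg m^2\log^2m$. This is false for large $m$, because $D=2Cm^2$.

\emph{Step 3: the characteristic polynomial.}
By Kronecker's criterion, $\chi(E)\nu=0$ for some monic polynomial $\chi$ over
$\QQ(T)$. Take $\chi$ of least degree $d$, and let $\lambda$ be one of its roots.
Applying $\chi(E)/(E-\lambda)$ to $\nu$ gives a nonzero multiple of the sequence
$\lambda^n$. So there are constants $\gamma_i$, algebraic over $\QQ(T)$, with
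\begin{equation}\label{eq:root}
\lambda^n=\sum_{i<d}\gamma_i\,\nu_{n+i}\qquad(n\ge0).
\end{equation}
We draw three consequences.

First, $\lambda^n$ is bounded for every valuation extending that of a prime
element of $\ZZ[T^{\pm1}]$. So the coefficients of $\chi$ lie in $\ZZ[T^{\pm1}]$.

Second, $(\lambda-1)^m=\sum_i\gamma_i\Delta^m\nu_i$ tends to $0$ for every
extension of the $(T-1)$-adic valuation, by \eqref{eq:vanish}. So $\chi$ reduces
to $(E-1)^d$ at $T=1$.

Third, specialise $T$ to a transcendental number of modulus $1$. Then $\lambda^n$
grows at most polynomially, so $|\lambda|\le1$. By continuity, the roots of $\chi$
have modulus at most $1$ for every $T$ on the unit circle.

\emph{Step 4: the roots are monomials.}
Let $p>d$ be prime, and specialise $T$ to a primitive $p$-th root of unity
$\zeta$. The roots of $\chi$ become algebraic integers whose conjugates lie in the
closed unit disc. They are congruent to $1$ modulo every prime above $p$. By
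Kronecker's theorem they are roots of unity, necessarily of $p$-power order. Their
degree over $\QQ(\zeta)$ is less than $p$, so they equal
$\zeta^{b_1},\dots,\zeta^{b_d}$ for some integers $b_i$.

Let $t(T)\in\ZZ[T^{\pm1}]$ be the sum of the roots of $\chi$. It agrees with
$\sum_iT^{b_i}$ at $T=\zeta$ and at $T=1$, hence modulo $T^p-1$. For large $p$
this forces $t=\sum_{i=1}^dT^{\theta_i}$ with $\theta_i\equiv b_i\pmod p$, after
reordering. The integers $\theta_i$ do not depend on $p$. Thus $\chi$ and
$\prod_i(E-T^{\theta_i})$ agree at infinitely many values of $T$, and they are
equal.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
Proposition~\ref{prop:confine} gives (a)$\Rightarrow$(b).

Assume (b). By (H2) and (H3), the norm of $\widehat{D_n}$ is $n^{O(1)}$. By (H3)
and \eqref{eq:moments}, its moments are polynomials in $n$. Apply
Theorem~\ref{thm:rational} to $\widehat{D_{n+1}}$ in the variable $T^{1/M}$. This
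gives
$$
\sum_{n\ge1}\widehat{D_n}\,Z^n=\frac{N(T,Z)}{\prod_i(1-ZT^{\theta_i})},
\qquad N\in\ZZ[T^{\pm1/M},Z],\quad\theta_i\in\tfrac1M\ZZ .
$$
By \eqref{eq:blockgf}, each monomial of $N$ contributes an integer power of a
block. This is (c).

Assume (c). Every linear factor has the form $s+x$, with $x=O(n)$ of bounded
denominator. Together with (H1), this gives (a).
\end{proof}

\section{Determinants of Gaussian type}\label{sec:gauss}

\begin{Proposition}\label{prop:gauss}
Let $A_{ij}\in\QQ(s)$, for $i,j\ge0$, have an expansion
$$
A_{ij}(s)=\exp\sum_{l\ge1}q_l(i,j)\,s^{-l},
\qquad q_l\in\QQ[i,j],\quad\deg q_l\le l+1 .
$$
Suppose that the coefficient $\kappa$ of $ij$ in $q_1$ is nonzero. Then
$D_n=\det(A_{ij})_{0\le i,j\le n-1}$ satisfies \textup{(H1)} and \textup{(H3)},
with $p_0(n)=-\binom n2$ and $c_n=\kappa^{\binom n2}\prod_{i<n}i!$.
\end{Proposition}

\begin{proof}
Put $\eps=1/s$ and $\cR=\QQ[[\eps,\eps i,\eps j]]$. Let $S$ be the shift
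$(i,j)\mapsto(i+1,j+1)$, and let $\nabla$ be the mixed second difference in $i$
and $j$. Then $(S-1)\cR\subset\eps\cR$ and $\nabla\cR\subset\eps^2\cR$.

Set $L_0=0$ and $L_1=\sum_lq_l\eps^l\in\eps^{-1}\cR$. For $n\ge1$ define
$L_{n+1}$ by
\begin{equation}\label{eq:Lrec}
L_{n+1}-2L_n+L_{n-1}=(S-1)(L_n-L_{n-1})
+\log\frac{1-\exp(-\nabla L_n)}{n\kappa\eps}\,.
\end{equation}
Inductively, $L_n\equiv nL_1\pmod\cR$. Hence $\nabla L_n/(n\eps)$ lies in $\cR$
and is congruent to $\nabla L_1/\eps$ modulo $\eps\cR$. Its constant term is
$\kappa$, so the logarithm is defined and lies in $\cR$. This also shows that
$L_n$, as a series in $\eps$ with coefficients in $\QQ[i,j]$, has only positive
powers of $\eps$. Comparing \eqref{eq:Lrec} with \eqref{eq:DJ}, we find by
induction that the contiguous minors of $(A_{ij})$ are
$$
\tau_n(i,j)=c_n\,\eps^{\binom n2}\exp L_n .
$$

It remains to show that, for each $m\ge0$, the class of $L_n$ modulo $\eps^m\cR$
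is a polynomial in $n$. This holds for $m=0$. Suppose it holds for $m$. The
polynomial vanishes at $n=0$, so $\nabla L_n/(n\eps)$ is a polynomial in $n\ge1$
modulo $\eps^{m+1}\cR$. Modulo $\eps\cR$ it does not depend on $n$. The right side
of \eqref{eq:Lrec} is therefore a polynomial in $n$ modulo $\eps^{m+1}\cR$.
Summing twice proves the assertion for $m+1$. Setting $i=j=0$ gives (H3), and (H1)
is clear from the value of $c_n$.
\end{proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:power}}]
Let $\psi=\log h$ and $F=gh^s$. Write $F^{(m)}=F\cdot(s\psi')^m\exp\Lambda_m$,
where $\Lambda_m=\sum_{l\ge1}q_l(m)s^{-l}$ has coefficients in $\QQ[[x]]$. Then
$\Lambda_0=0$, and differentiation with respect to $x$ gives
$$
\Lambda_{m+1}-\Lambda_m
=\log\Bigl(1+\frac{g'/g+m\psi''/\psi'+\Lambda_m'}{s\psi'}\Bigr).
$$
By induction on $l$, the coefficient of $s^{-l}$ on the right is a polynomial in
$m$ of degree at most $l$. So $q_l$ is a polynomial in $m$ of degree at most
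$l+1$. At $x=0$ we have
$$
q_1(m)=\frac{\psi_2}{\psi_1^2}\binom m2+\frac{g'(0)}{\psi_1}\,m .
$$
Proposition~\ref{prop:gauss} thus applies to
$A_{ij}=a_{ri+j}(s)/(\psi_1s)^{ri+j}$, with $\kappa=r\psi_2/\psi_1^2$. Multiplying
by $(\psi_1s)^{(r+1)\binom n2}$ gives the stated degree and leading coefficient,
and preserves (H1) and (H3). Condition (H2) holds because $D_n$ is a polynomial.
Now apply Theorem~\ref{thm:main}.
\end{proof}

The proposition is not restricted to Hankel matrices. The next corollary covers
many binomial determinants, once row and column factors have been removed.

\begin{Corollary}\label{cor:binom}
Let $A_{ij}=\prod_\iota\bigl((b_\iota s+c_\iota)_{u_\iota i+v_\iota j}\bigr)^{e_\iota}$
be a finite product, with $b_\iota\in\QQ^\times$, $c_\iota\in\QQ$ and
$u_\iota,v_\iota,e_\iota\in\ZZ$. If
$\sum_\iota e_\iota u_\iota v_\iota/b_\iota\ne0$, then
$\det(A_{ij})_{0\le i,j\le n-1}$ is round if and only if it has a product formula.
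\end{Corollary}

\begin{proof}
We have $(bs+c)_N=(bs)^N\exp\sum_{l\ge1}f_l(N)s^{-l}$. Here $f_l$ is a polynomial
of degree $l+1$, and $f_1$ has leading term $N^2/(2b)$. The powers $(bs)^N$ are
row and column factors. So Proposition~\ref{prop:gauss} gives (H1) and (H3).
Condition (H2) follows by expanding the determinant.
\end{proof}

\section{The three hypergeometric families}\label{sec:eval}

In this section and the next, $a_{k+r}=R(k)a_k$ as in Theorem~\ref{thm:class}.
Dividing column $j$ by $a_{k+j}$ gives
\begin{equation}\label{eq:D}
H^{(k)}_{n,r}=a_k\cdots a_{k+n-1}\,D_n(k),\qquad
D_n(k)=\det\Bigl(\prod_{l<i}R(k+j+rl)\Bigr)_{0\le i,j\le n-1}.
\end{equation}
The rational function $D_n$ depends only on $R$. Multiplying $R$ by $\rho$
multiplies $D_n$ by $\rho^{\binom n2}$.

\begin{Proposition}\label{prop:eval}
For $R=(k+\alpha)_r/(k+\beta)_r$,
\begin{equation}\label{eq:I}
D_n(k)=r^{\binom n2}\prod_{i=0}^{n-1}
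\frac{i!\,(\beta-\alpha)_i}{(k+ri+\beta)_{n-1}}\cdot
\frac{(k+i+\alpha)_{(r-1)i}}{(k+i+\beta)_{(r-1)i}}\,.
\end{equation}
For $R=(k+\alpha)/(k+\beta)$,
\begin{equation}\label{eq:II}
D_n(k)=r^{-\binom n2}\prod_{j=0}^{n-1}
\frac{j!\,\bigl((\beta-\alpha)/r\bigr)_j}{\bigl((k+j+\beta)/r\bigr)_{n-1}}\,.
\end{equation}
The other functions of types \textup{(I)} and \textup{(II)} are obtained by taking
the leading coefficient as $\alpha\to\infty$ or $\beta\to\infty$. Type
\textup{(III)} is evaluated by \eqref{eq:wdet}.
\end{Proposition}

\begin{proof}
We use the identity
$$
\det\Bigl(\frac{(x_i+\alpha)_j}{(x_i+\beta)_j}\Bigr)_{0\le i,j\le n-1}
=\prod_{i<j}(x_j-x_i)\prod_{i=0}^{n-1}\frac{(\beta-\alpha)_i}{(x_i+\beta)_{n-1}}
$$
from \cite[Theorem~4.1]{Han}, a case of \cite[Lemma~3]{Kra99}. For \eqref{eq:I},
take a sequence with term ratio $(m+\alpha)/(m+\beta)$ for large $m$, and put
$x_i=k+ri$. For \eqref{eq:II}, transpose the matrix in \eqref{eq:D}, and use
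$x_j=(k+j)/r$ with the parameters $\alpha/r$ and $\beta/r$.

For \eqref{eq:wdet}, let $x_i=k+ri$, $y_j=j$ and
$\mathsf C=\bigl(1/(x_i+y_j)\bigr)_{0\le i,j\le n}$. Let $\mathsf J$ be the
all-ones matrix of the same size. Since
$\operatorname{diag}(x)\mathsf C+\mathsf C\operatorname{diag}(y)=\mathsf J$ and
$\mathsf J$ has rank one,
$$
\det(\mathsf C+t\mathsf J)=\det\mathsf C\cdot
\bigl(1+t\operatorname{tr}(\mathsf C^{-1}\mathsf J)\bigr)
=\det\mathsf C\cdot\Bigl(1+t\sum_{i=0}^n(x_i+y_i)\Bigr).
$$
Take differences of consecutive rows and of consecutive columns. Then $t$ survives
only in the upper left entry. The complementary block has entries $r\,w(k+ri+j)$,
because
$$
\frac1k-\frac1{k+1}-\frac1{k+r}+\frac1{k+r+1}=r\,w(k).
$$
Comparing coefficients of $t$ and inserting Cauchy's formula for $\det\mathsf C$
gives \eqref{eq:wdet}.
\end{proof}

For the functions listed in Theorem~\ref{thm:class} we have $P(a_k)=O(k+1)$, and
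the products above are round. This proves one direction of the theorem. The
products \eqref{eq:I} and \eqref{eq:II} vanish identically for large $n$ exactly
when $\alpha-\beta\in\NN$ and $\alpha-\beta\in r\NN$, respectively. These
parameters must therefore be excluded.

\section{Classification of the round hypergeometric terms}\label{sec:class}

Assume from now on that $H^{(k)}_{n,r}$ is round. The case $n=1$ and
Lemma~\ref{lem:single} show that the zeros and poles of $R$ are rational. By
\eqref{eq:D}, the array $D_n(k)$ is round and satisfies (H2). In particular
$D_n\ne0$. Put $D_0=1$ and
\begin{equation}\label{eq:XY}
X_n(k)=\frac{D_{n+1}(k)\,D_{n-1}(k+r+1)}{R(k+n)\,D_n(k)\,D_n(k+r+1)},\qquad
Y_n(k)=\frac{R(k)\,D_n(k+1)\,D_n(k+r)}{R(k+n)\,D_n(k)\,D_n(k+r+1)}.
\end{equation}
Then $Y_0=1$ and $Y_1=R(k)/R(k+1)$. So $Y_1$ determines $R$ up to a constant
factor. For $n\ge1$ the function $X_n$ is nonzero, and we have
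\begin{equation}\label{eq:Ysys}
X_n+Y_n=1,\qquad
\frac{Y_{n+1}(k)\,Y_{n-1}(k+r+1)}{Y_n(k)\,Y_n(k+r+1)}
=\frac{X_n(k+1)\,X_n(k+r)}{X_n(k)\,X_n(k+r+1)}\,.
\end{equation}
The first relation is \eqref{eq:DJ}, and the second follows directly from
\eqref{eq:XY}.

We show in turn that the moments of $X_n$ and $Y_n$ are polynomial in $n$, and
that $X_n$ and $Y_n$ are rational functions of $(n,k)$. We then find these
functions.

\subsection{The moments are polynomial}
Expand at $k=\infty$:
$$
\log Y_n=\sum_{j\ge1}\eta_j(n)k^{-j},\qquad
X_n=\ell_n\,k^{-e_n}\exp\sum_{j\ge1}\xi_j(n)k^{-j}.
$$
Since $X_n=1-Y_n$, the exponent $e_n$ is the least $j$ with $\eta_j(n)\ne0$, and
$\ell_n=-\eta_{e_n}(n)$.

\begin{Lemma}\label{lem:poly}
There are $n_0\in\NN$, $e\in\{1,2\}$ and a polynomial $\ell$ of degree $e$ with
$\ell(n_0)=0$ such that the following hold.
\begin{enumerate}
\item[\rm(i)] For $n>n_0$ we have $e_n=e$ and $\ell_n=\ell(n)$.
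\item[\rm(ii)] The zeros and poles of $X_n$ and $Y_n$ lie in a fixed lattice
$\frac1M\ZZ$ and have size $O(n)$. Their number with multiplicity is $n^{O(1)}$.
\item[\rm(iii)] Each $\eta_j$ is a polynomial on $n\ge n_0$, and each $\xi_j$ is a
polynomial on $n>n_0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(i) By \eqref{eq:XY}, $\eta_1(n)=-n\deg R$. If $\deg R\ne0$, take $n_0=0$, $e=1$
and $\ell(n)=n\deg R$.

If $\deg R=0$, take logarithms in the second relation of \eqref{eq:Ysys}. The
coefficient of $k^{-2}$ gives
$$
\eta_2(n+1)-2\eta_2(n)+\eta_2(n-1)=-re_n\qquad(n\ge1).
$$
So $\eta_2$ is strictly concave, with $\eta_2(0)=0$. Let $n_0\ge0$ be its last
zero. For $n>n_0$ we have $e_n=2$. Hence $-\eta_2$ agrees on $n\ge n_0$ with a
polynomial $\ell(n)=r(n-n_0)(n+c)$, where $c\in\QQ$.

(ii) By \eqref{eq:XY}, the leading coefficient of $D_n$ is a product of powers of
the leading coefficient of $R$ and of the $\ell_m$ with $m<n$. Since $\ell$ has
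rational roots, (H1) holds. Proposition~\ref{prop:confine} then locates the zeros
of $D_n$. Their number is $n^{O(1)}$ by (H2) and the bound $\deg D_n=O(n^2)$.
Now use \eqref{eq:XY}.

(iii) By (ii) and \eqref{eq:moments}, the numbers $jM^j\eta_j(n)$ and
$jM^j\xi_j(n)$ are integers of polynomial growth in $n$. We use induction on $j$.
The assertion on $\eta_j$ is known for $j\le e$.

For $n>n_0$, the relation $X_n=1-Y_n$ expresses $\xi_i(n)$ as
$-\eta_{i+e}(n)/\ell(n)$ plus a polynomial in $1/\ell(n)$ and
$\eta_1(n),\dots,\eta_{i+e-1}(n)$. For $j>e$, take the coefficient of $k^{-j}$ in
the logarithm of the second relation of \eqref{eq:Ysys}. Only the $\xi_i$ with
$i\le j-2$ occur in it, so it has the form
\begin{equation}\label{eq:eta}
\eta_j(n+1)-2\eta_j(n)+\eta_j(n-1)=\varrho(n)\,\eta_j(n)+F(n)\qquad(n>n_0).
\end{equation}
Here $\varrho$ and $F$ are rational functions, regular at all integers $n>n_0$. We
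have $\varrho=0$ if $e=1$, and $\varrho$ is a constant multiple of $1/\ell$ if
$e=2$. In both cases $\varrho=O(n^{-2})$.

Choose $B$ with $\eta_j=O(n^{B-1})$ and $F=O(n^{B-2})$. Differencing
\eqref{eq:eta} and using the Leibniz rule gives $\Delta^m\eta_j=O(n^{B-m})$ for
all $m$, by induction on $m$. As $jM^j\eta_j$ is integer-valued, some
$\Delta^m\eta_j$ is eventually zero. So $\eta_j$ eventually equals a polynomial.
This polynomial satisfies \eqref{eq:eta} identically, and running the recurrence
backwards shows that it equals $\eta_j$ for all $n\ge n_0$.

Finally, $\xi_j$ is a rational function on $n>n_0$ whose values have bounded
denominator. It is therefore a polynomial.
\end{proof}

\subsection{The solution is rational in both variables}

\begin{Lemma}\label{lem:rat}
We have $n_0=0$. There are monic functions $x_\theta,y_\theta\in\QQ(u)$, indexed
by $\theta\in\QQ$ and almost all equal to $1$, such that
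\begin{equation}\label{eq:XYrat}
X_n=X(n,k):=\ell(n)\prod_\theta x_\theta(k+\theta n),\qquad
Y_n=Y(n,k):=\prod_\theta y_\theta(k+\theta n),
\end{equation}
for $n\ge1$ and $n\ge0$, respectively. Their zeros and poles are rational, and
\begin{equation}\label{eq:divrel}
(1-T)(1-T^r)\,\widehat{x_\theta}=(1-T^\theta)(1-T^{r+1-\theta})\,\widehat{y_\theta}\,.
\end{equation}
\end{Lemma}

\begin{proof}
\emph{Step 1: the shape of the divisors.}
By Lemma~\ref{lem:poly}, Theorem~\ref{thm:rational} applies to $\widehat{Y_n}$ for
$n\ge n_0$ and to $\widehat{X_n}$ for $n>n_0$. Solving the recurrence gives a
finite sum
\begin{equation}\label{eq:qtheta}
\widehat{Y_n}=\sum_\theta q_\theta(n)\,T^{\theta n}\qquad(n\ge n_0),
\end{equation}
and a similar one for $\widehat{X_n}$. Each $q_\theta$ is a polynomial in $n$. Its
coefficients are Laurent polynomials in $T^{1/M}$ divided by products of
differences $T^\theta-T^{\theta'}$. Hence there are positive integers $N$ and $J$
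such that $(1-T^N)^J\widehat{X_n}$ and $(1-T^N)^J\widehat{Y_n}$ have a bounded
number of terms. Here ``bounded'' means independently of $n$.

\emph{Step 2: the degree is bounded.}
Fix a residue class modulo $N$ in $\frac1M\ZZ$. By Step 1, the order of $X_n$ or
$Y_n$ at the points of this class is piecewise polynomial, of degree less than $J$
and with a bounded number of pieces. So the zeros of $X_n$, the zeros of $Y_n$ and
the poles of $Y_n$ form a bounded number of arithmetic progressions of step $N$.

On each such progression, one of the non-constant functions $V=Y_n$, $V=X_n$ or
$V=X_n/Y_n$ has absolute value $1$. Put
$$
W(k)=\prod_{i=0}^JV(k+iN)^{(-1)^i\binom Ji}.
$$
Its divisor $(1-T^N)^J\widehat V$ is nonzero and has a bounded number of terms. So
$W'/W$ has a bounded number of zeros and poles. By Rolle's theorem, $|W|=1$ has a
bounded number of real solutions. But $|W|=1$ at all but $J$ points of the
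progression, so the progression has bounded length.

Thus $Y_n$ takes the values $0,1,\infty$ at a bounded number of points. By
Riemann--Hurwitz, its degree as a map is bounded. So $\|\widehat{X_n}\|$ and
$\|\widehat{Y_n}\|$ are bounded.

\emph{Step 3: conclusion.}
Expand the $q_\theta$ in increasing powers of $T$. We claim that each is a Laurent
polynomial with integer coefficients, independent of $n$. Suppose this is known
for all slopes smaller than $\theta$. For fixed $x$ and large $n$, the coefficient
of $T^x$ in $q_\theta(n)$ is then the coefficient of $T^{\theta n+x}$ in
$\widehat{Y_n}$. It is a bounded, integer-valued polynomial in $n$, hence a
constant. Only finitely many of these constants are nonzero, because
$\|\widehat{Y_n}\|$ is bounded. This proves the claim, and the same argument
applies to $\widehat{X_n}$.

We obtain \eqref{eq:XYrat} for $n>n_0$, and for $Y$ also at $n=n_0$. The identity
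$X+Y=1$ then holds in $\QQ(n,k)$. Since $\ell(n_0)=0$, it gives $Y_{n_0}=1$. As
$X_n\ne0$ for $n\ge1$, this forces $n_0=0$. Finally, take divisors in the second
relation of \eqref{eq:Ysys} and compare the coefficients of $T^{\theta n}$. This
gives \eqref{eq:divrel}.
\end{proof}

\subsection{The four special slopes}
Call $\theta$ \emph{special} if $\theta\in\{0,1,r,r+1\}$, and put
$\kappa_\theta=\theta(r+1-\theta)/r$. Thus $\theta$ is special exactly when
$\kappa_\theta\in\{0,1\}$. Letting $T\to1$ in \eqref{eq:divrel} gives
$\deg x_\theta=\kappa_\theta\deg y_\theta$.

Both $X$ and $Y$ have total degree $0$ in $(n,k)$. Their leading homogeneous parts
$$
x(n,k)=\mathrm{const}\cdot n^e\prod_\theta(k+\theta n)^{\deg x_\theta},\qquad
y(n,k)=\prod_\theta(k+\theta n)^{\deg y_\theta}
$$
therefore satisfy $x+y=1$. So the three orders $\deg x_\theta$, $\deg y_\theta$
and $0$ cannot be distinct. It follows that $\deg x_\theta=\deg y_\theta=0$ for
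every non-special $\theta$.

If $\theta\in\{0,r+1\}$, then $x_\theta=1$ by \eqref{eq:divrel}. Since $X$ and $Y$
have the same poles, $y_\theta$ is a polynomial. If $\theta\in\{1,r\}$, then
$x_\theta=y_\theta$. Since $X$ and $Y$ have no common factor in their numerators,
$1/y_\theta$ is a polynomial. We also know that $\sum\deg x_\theta=-e$ and
$\sum\deg y_\theta=0$. Hence the special slopes contribute to $Y$ a factor
\begin{equation}\label{eq:special}
\prod_{i=1}^e\frac{k+\theta_in+c_i}{k+\theta_i'n+c_i'},\qquad
\theta_i\in\{0,r+1\},\quad\theta_i'\in\{1,r\}.
\end{equation}
If $e=2$, then $n^2$ divides $1-y$, so
$\theta_1+\theta_2=\theta_1'+\theta_2'$. We may then take
$(\theta_1,\theta_2)=(0,r+1)$ and $(\theta_1',\theta_2')=(1,r)$, and
\begin{equation}\label{eq:planar}
y(1,t)=1-\frac r{(t+1)(t+r)}\,.
\end{equation}

\subsection{The other slopes}

\begin{Lemma}\label{lem:slope}
Suppose that $\theta$ is not special and $y_\theta\ne1$. Then $e=2$, $r\ge2$ and
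$\theta=(r+1)/2$. Moreover, with $\theta'=(r-1)/2$ and $v=u+c$ for some
$c\in\QQ$,
$$
y_\theta(u)=\frac{v^2-\theta'^2}{v^2-\theta^2},\qquad
x_\theta(u)=\frac{v^2}{v^2-\theta^2}\,.
$$
\end{Lemma}

\begin{proof}
Write $\kappa=\kappa_\theta$. Substitute $k=u-\theta n$ and expand in $1/n$:
$$
Y=y_\theta(u)\sum_{i\ge0}A_i(u)n^{-i},\qquad
X=x_\theta(u)\sum_{i\ge0}B_i(u)n^{-i}.
$$
Here $A_i$ and $B_i$ are polynomials of degree at most $i$. The coefficient of
$u^i$ in $A_i$ is the $i$-th Taylor coefficient of $y(1,t)$ at $t=-\theta$. The
constants $A_0=y(1,-\theta)$ and $B_0=x(1,-\theta)$ are nonzero. From $X+Y=1$ we
get
\begin{equation}\label{eq:local}
A_0y_\theta+B_0x_\theta=1,\qquad A_iy_\theta+B_ix_\theta=0\quad(i\ge1).
\end{equation}

By \eqref{eq:divrel}, the quotient
$\widehat{x_\theta}(e^z)/\widehat{y_\theta}(e^z)$ is an even function of $z$ with
value $\kappa$ at $0$. So \eqref{eq:moments} gives, for some $j\ge1$ and
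$\sigma\ne0$,
$$
\log y_\theta=\sigma u^{-j}+\sigma'u^{-j-1}+\cdots,\qquad
\log x_\theta=\kappa\sigma u^{-j}+\kappa\sigma'u^{-j-1}+\cdots .
$$
The coefficient of $u^{-j}$ in the first relation of \eqref{eq:local} now yields
$A_0+\kappa B_0=0$.

If $e=1$, this equation reads
$$
r(\theta_1-\theta)+(\theta_1'-\theta_1)\,\theta(r+1-\theta)=0 .
$$
It is a quadratic equation in $\theta$ whose two roots are the special slopes
$\theta_1$ and $\theta_1'$. Hence $e=2$.

If $j=1$, the coefficient of $u^{-2}$ in the same relation is
$\frac12\sigma^2B_0\kappa(\kappa-1)$, which is nonzero. Hence $j\ge2$, and
$y_\theta$ has degree at least $2$ as a map. The quotient
$x_\theta/y_\theta=(1/y_\theta-A_0)/B_0$ has the same degree as a map. It equals
$-A_i/B_i$ whenever $i\ge1$ and $A_i\ne0$. Therefore $A_1=0$, and $-\theta$ is a
critical point of \eqref{eq:planar}. This means $\theta=(r+1)/2$, and $r\ge2$
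because $\theta$ is not special. The critical point is simple, so $A_2\ne0$. Thus
$y_\theta$ has degree exactly $2$ as a map, and $j=2$.

It follows that $y_\theta-1$ and $x_\theta-1$ are constant multiples of the
reciprocal of one quadratic polynomial. Centring the variable, we can write
$$
y_\theta=\frac{v^2-\alpha^2}{v^2-\gamma^2},\qquad
x_\theta=\frac{v^2-\beta^2}{v^2-\gamma^2},
$$
with rational $\alpha,\beta,\gamma\ge0$ and $\gamma\ne\alpha,\beta$. With
$T=e^{2z}$, relation \eqref{eq:divrel} becomes
$$
\sinh z\,\sinh rz\,\sinh(\beta+\gamma)z\,\sinh(\beta-\gamma)z
=\sinh^2\theta z\,\sinh(\alpha+\gamma)z\,\sinh(\alpha-\gamma)z .
$$
Comparing zeros gives the equality of multisets
$$
\{1,\,r,\,\beta+\gamma,\,|\beta-\gamma|\}
=\{\theta,\,\theta,\,\alpha+\gamma,\,|\alpha-\gamma|\}.
$$
Since $\theta\ne1,r$, we obtain $\{\beta,\gamma\}=\{0,\theta\}$ and
$\{\alpha,\gamma\}=\{\theta,\theta'\}$. As $\theta'\ne0$, the only possibility is
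$\gamma=\theta$, $\beta=0$, $\alpha=\theta'$.
\end{proof}

\subsection{Proof of the classification}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:class}}]
Section~\ref{sec:eval} proves that the listed cases are round, and that the
restrictions on $\alpha-\beta$ are necessary. For the converse we use
$Y(0,k)=1$ and $Y(1,k)=R(k)/R(k+1)$.

\emph{Case 1: $e=1$.}
By Lemma~\ref{lem:slope}, $Y$ equals \eqref{eq:special}, and $Y(0,k)=1$ gives
$c_1=c_1'=c$. The four choices $(\theta_1,\theta_1')=(0,r)$, $(r+1,1)$, $(0,1)$,
$(r+1,r)$ give, up to a constant factor,
$$
R=(k+c)_r,\qquad \frac1{(k+c+1)_r},\qquad k+c,\qquad\frac1{k+c+r}\,.
$$

\emph{Case 2: $e=2$, with special slopes only.}
Here
$$
Y=\frac{(k+c_1)(k+(r+1)n+c_2)}{(k+n+c_1')(k+rn+c_2')},\qquad
\{c_1,c_2\}=\{c_1',c_2'\}.
$$
If $(c_1',c_2')=(c_2,c_1)$, then $R$ is a multiple of $(k+c_1)_r/(k+c_2+1)_r$. If
$(c_1',c_2')=(c_1,c_2)$, then $R$ is a multiple of $(k+c_1)/(k+c_2+r)$.

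\emph{Case 3: the slope of Lemma~\textup{\ref{lem:slope}} occurs.}
After a translation of $k$ we have, with $v=k+\theta n$,
$$
Y=\frac{(k+c_1)(k+(r+1)n+c_2)}{(k+n+c_1')(k+rn+c_2')}\cdot
\frac{v^2-\theta'^2}{v^2-\theta^2}\,.
$$
The condition $Y(0,k)=1$ gives $c_2=-c_1=\eps\theta$ and $c_2'=-c_1'=\eps'\theta'$,
with signs $\eps,\eps'$. On the line $v=0$ the function $X$ vanishes, while
$Y=(n+\eps)^2/(n+\eps')^2$. Hence $\eps=\eps'$.

If $\eps=-1$, all factors cancel at $n=2$. Then $X_2=0$, which is impossible. So
$\eps=1$. Replacing $k$ by $k+\theta$ in $Y(1,k)$, we find
$$
\frac{k(k+2r+2)(k+\theta+1)(k+\theta+r)}{(k+2)(k+2r)(k+\theta)(k+\theta+r+1)}
=\frac{w(k+1)\,w(k+r)}{w(k)\,w(k+r+1)}\,.
$$
Thus $R$ is of type (III).
\end{proof}

\begin{proof}[Proof of Corollary~\textup{\ref{cor:hyp}}]
Let $Q(m)=a_{m+1}/a_m$. Then $R(k)=Q(k)\cdots Q(k+r-1)$, so $R$ determines $Q$ up
to a constant factor. Type (I) gives the Beta family, and type (III) gives
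$\rho^mw(m+\alpha)$. For $r=1$ all three types lie in the Beta family.

Let $r\ge2$ and let $R$ be of type (II). Its divisor must be divisible by
$1+T+\dots+T^{r-1}$. This forces $R=\mathrm{const}\cdot(k+\alpha)/(k+\beta)$ with
$\beta-\alpha\in r\ZZ$. By the restriction in (II), $\beta=\alpha+(b+1)r$ with
$b\ge0$. Then $a_m$ is a multiple of $\rho^m/\prod_{i=0}^b(m+\alpha+ri)$, and
$b=0$ is a Beta sequence. The converse is Proposition~\ref{prop:eval}.
\end{proof}

\section{Concluding remarks}\label{sec:concl}

All our theorems need a parameter. It is the parameter that converts a statement
about primes into a statement about the zeros of a rational function. We do not
settle Han's first question for a single sequence at a single shift.
Theorem~\ref{thm:power} also leaves out the case $h'(0)=0$, which contains the
secant-number family and the algebraic family of \cite{Han}. The following
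problems seem the natural next steps.

\begin{Problem}
List the pairs $(g,h)$ of Theorem~\ref{thm:power} for which $D_n(s)$ is round, and
extend that theorem to $h'(0)=0$.
\end{Problem}

\begin{Problem}
Extend Theorem~\ref{thm:class} to sequences for which $a_{k+r}/a_k$ is a different
rational function on each residue class modulo $r$. The algebraic family of
\cite{Han} shows that further solutions occur.
\end{Problem}

\begin{Problem}
Let $\mathbf a$ satisfy a linear recurrence with polynomial coefficients. Suppose
that $\HH_n(\mathbf a)\ne0$ and $P(\HH_n(\mathbf a))=O(n)$. Must
$\HH_{n+1}\HH_{n-1}/\HH_n^2$ eventually be a rational function of $n$ on each
residue class to some modulus?
\end{Problem}

\end{document}
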